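\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BFT}{\mathsf{BFT}}
\newcommand{\BU}{\mathsf{BU}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ul}{\underline}
\DeclareMathOperator*{\colim}{colim}
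\DeclareMathOperator{\chr}{char}

\title[Brouwer does not imply Borsuk--Ulam]{Brouwer's fixed-point theorem does not constructively imply the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in intuitionistic mathematics without countable choice, Brouwer's fixed-point theorem does not imply the Borsuk--Ulam theorem, and that the Borsuk--Ulam theorems for different primes do not imply one another.
This remains so if we assume weak K\"onig's lemma and that every Dedekind real is a Cauchy real.
The models are toposes of sheaves on compact metrizable spaces, one for each field $k$, in which the covers are the maps that are descendable for cohomology with coefficients in $k$.
We determine exactly which statements of the form ``every section of this vector bundle has a zero'' hold in them.
In characteristic $p$, such a statement holds if and only if the fiberwise $p$-completion of the sphere bundle has no section.
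\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection*{On the strength of two theorems}

When topology is used to prove that something exists, the proof very often rests on one of the following two statements.
\begin{itemize}
\item \emph{Brouwer's fixed-point theorem}, $\BFT$: for all $n$, every uniformly continuous map $\Disc^n\to\Disc^n$ has a fixed point.
\item \emph{The Borsuk--Ulam theorem}, $\BU_n$: every uniformly continuous odd map $\Sph^n\to\R^n$ has a zero.
\end{itemize}
The second has a relative for each prime $q$ \citep{bss,dold83}.
Writing $\zeta=e^{2\pi i/q}$ and regarding $\Sph^{2j+1}$ as a subset of $\C^{j+1}$, we will use it in the following form.
\begin{itemize}
\item $\BU^q_j$: every uniformly continuous map $g:\Sph^{2j+1}\to\C^j$ such that $g(\zeta z)=\zeta g(z)$ has a zero.
\end{itemize}

Borsuk--Ulam is generally regarded as the stronger theorem.
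One half of this opinion is justified by a direct construction, found by \citet{su} and simplified by \citet{volovikov}.

\begin{thm}\label{thm:easy}
If $\BU_n$ holds for all $n$, then so does $\BFT$.
\end{thm}
\begin{proof}
Identify $\Sph^n$ radially with the set of $(x,t)\in\R^n\times\R$ such that $\max(|x|,|t|)=1$.
Given $f:\Disc^n\to\Disc^n$, the map $(x,t)\mapsto x-tf(tx)$ is odd.
At a zero of it we have $|x|\le|t|$, hence $t^2=1$, and hence $tx=f(tx)$.
\end{proof}

This argument uses neither excluded middle nor any form of choice.
Is there an argument of the same kind in the other direction?
The question is folklore, but the frameworks in which these theorems have been calibrated so far cannot tell them apart.
Brouwer's theorem is equivalent to weak K\"onig's lemma in classical reverse mathematics \citep{st}, in Bishop's constructive mathematics \citep{hendtlass,ishihara}, in the Weihrauch lattice \citep{blmp}, and, by a recent result of \citet{kawai-a}, in the weak intuitionistic system $\mathrm{EL}_0$.
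In each of these settings weak K\"onig's lemma implies that a uniformly continuous function on a compact metric space attains its infimum \citep[for $\mathrm{EL}_0$ see][]{kawai-b}.
That turns the approximate zeros supplied by Tucker's lemma into an exact one, and so Borsuk--Ulam follows.

Complexity theory does see a difference.
The approximate versions of the two theorems are complete for the classes PPAD and PPA respectively \citep{papadimitriou,abb}, and these classes are separated by an oracle \citep{bceip}, as are the analogues of PPA for different primes \citep[see][]{gksz}.
The exact versions have been studied in the same spirit by \citet{dfms}.
However, such results concern the \emph{cost} of a reduction, and leave open whether one theorem follows from the other.

The derivation through weak K\"onig's lemma has a hidden ingredient: the function must first be replaced by a sequence of rational approximations.
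This sequence is either part of the definition of ``function'' or is obtained from countable choice.
In the internal logic of a topos, in the intuitionistic set theory IZF, and in homotopy type theory, neither source is available, while Theorem~\ref{thm:easy} is still valid.
We will show that in these systems its converse is unprovable (Corollary~\ref{cor:independence}).
As far as I know, this is the first separation of the two theorems with respect to provability.

\subsection*{Solving equations in families}

In a topos of sheaves on a category of spaces, an existence theorem becomes a statement about continuous \emph{families} of problems.
If a family is parametrized by $X$, then its solutions form a space $Z$ over $X$, and the theorem says that $Z\to X$ is always a cover.
Everything therefore depends on which maps we declare to be covers.

Two choices are familiar.
With open covers, we are asking for solutions that locally depend continuously on the parameter.
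Then even Brouwer's theorem fails, which is why \citet{shulman-bfp} proves it in real-cohesive type theory only in modal and approximate forms.
If all surjections of compact metrizable spaces are covers, we obtain the light condensed sets of Clausen and Scholze.
There both theorems hold; an internal proof of Brouwer's is given by \citet{ccgm}.

We need something in between, and cohomology provides it.
For a field $k$, call $f:Z\to X$ \emph{$k$-descendable} if the constant sheaf $k_X$ can be built in finitely many steps from complexes pushed forward along $f$.
This is an instance of the notion of descendability of \citet{mathew}.
Let $\E_k$ be the topos of sheaves on compact metrizable spaces with these maps as covers.

\begin{thm}\label{thm:main}
Let $k$ be a field.
\begin{enumerate}
\item In $\E_k$, weak K\"onig's lemma holds, every Dedekind real is a Cauchy real, and every real $x$ satisfies $x\le0$ or $x\ge0$.\label{it:basic}
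\item $\BFT$ holds in $\E_k$.\label{it:bft}
\item For $n\ge2$, $\BU_n$ holds in $\E_k$ if and only if $\chr k=2$.
For $j\ge1$, $\BU^q_j$ holds in $\E_k$ if and only if $\chr k=q$.\label{it:bu}
\item It is false in $\E_k$ that every uniformly continuous function $[0,1]\to\R$ attains a minimum.\label{it:min}
\end{enumerate}
\end{thm}

Part~\ref{it:bu} is a case of a general classification.
For a real vector bundle $E$ over a finite simplicial complex, let $\Zero(E)$ be the statement that every section of $E$ has a zero.
Classically, this is true just when the sphere bundle of $E$ has no section.
Our toposes see that obstruction one prime at a time.

\begin{thm}\label{thm:classification}
If $\chr k=p>0$, then $\Zero(E)$ holds in $\E_k$ if and only if the fiberwise $p$-completion of the sphere bundle of $E$ has no section.
\end{thm}

Both directions pass through a commutative algebra $A_k(E)$, which plays the role of the cochains on the space of nowhere-zero sections.
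If some zero set is not descendable, then we can discard everything supported on it without collapsing the derived category.
The family then behaves as though it had no zeros at all, and this shows that $A_k(E)\neq0$.
Conversely, if $A_k(E)\ne0$, then as far as cohomology can tell, we are free to push all the zeros into the walls of any sufficiently fine grid.
Using different grids over different parts of the parameter space produces a zero set that is not descendable.

\subsection*{Outline of the paper}

In \S\ref{sec:descendable} we collect what we need about descendable maps.
In \S\ref{sec:topos} we construct $\E_k$, identify its real numbers, and translate existence statements into statements about families.
The next three sections involve no logic: \S\ref{sec:obstruction} introduces $A_k(E)$, and \S\S\ref{sec:positive}--\ref{sec:negative} carry out the two arguments just described.
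In \S\ref{sec:bu} we deduce the theorems above and the independence results.

\subsection*{On foundations and notation}

We reason \emph{about} our models classically, with choice.
Inside them, ``real number'' means Dedekind real.

A \emph{compactum} is a compact metrizable space.
The field $k$ is fixed throughout.
For a compactum $X$, we write $\D(X)$ for the bounded-below derived category of sheaves of $k$-vector spaces on $X$, regarded as a stable symmetric monoidal $\infty$-category with unit $k_X$.
All functors are derived.
Maps of compacta are proper, so they satisfy base change and the projection formula $f_*F\otimes G\simeq f_*(F\otimes f^*G)$ \citep[\S2.6]{ks}.
An \emph{algebra} is an $E_\infty$-algebra over $k$, and $C^*(X)$ is the algebra of cochains on $X$.
We use sheaf cohomology for locally compact spaces and singular cohomology for spaces of sections; the two are only ever compared on polyhedra, where they agree naturally.

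\subsection*{Vistas}

Our models leave some natural questions unanswered.
\begin{itemize}
\item They satisfy Brouwer's theorem in all dimensions at once.
I do not know whether, without countable choice, the intermediate value theorem already implies $\BFT$, or whether $\BU_2$ implies $\BU_3$.
\item They treat one prime at a time.
I do not know whether the Borsuk--Ulam theorems for two primes \emph{together} imply the theorem for a third.
\item The length of a map, defined below, behaves somewhat like the degree of a Nullstellensatz refutation, which is the invariant used by \citet{bceip}.
It would be interesting to make this comparison precise.
We make no claims about complexity classes here.
\end{itemize}

\section{Descendable maps}
\label{sec:descendable}

All spaces in this section are compacta.

\begin{defn}
Let $f:Y\to X$.
An object of $\D(X)$ has \textbf{$f$-length} at most $r$ if it is a retract of the last term of a sequence $0=G_0\to G_1\to\dots\to G_r$ in which each map has a cofiber of the form $f_*F$, with $F\in\D(Y)$.
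The \textbf{length} of $f$ is the $f$-length of $k_X$, and $f$ is \textbf{descendable} (or $k$-descendable) if its length is finite.
\end{defn}

The objects of finite $f$-length form the thick subcategory $\J_f$ generated by the image of $f_*$.
By the projection formula it is a tensor ideal.
Since $f_*F$ is a module over $f_*k_Y$, and hence a retract of $f_*k_Y\otimes f_*F$, this ideal is generated by $f_*k_Y$.
Thus our definition says that the algebra $f_*k_Y$ is descendable in the sense of \citet[\S3]{mathew}.

\begin{lem}\label{lem:formal}
Let $f:Y\to X$ and $g:W\to Y$.
\begin{enumerate}
\item Any pullback of $f$ has length at most that of $f$.\label{it:pb}
\item If $f$ and $g$ are descendable, so is $fg$.\label{it:comp}
\item If $fg$ is descendable, so is $f$.\label{it:cancel}
\item If $f$ is descendable, it is surjective.\label{it:surj}
\item If $X$ is a finite union of closed sets over each of which $f$ has a section, then $f$ is descendable.\label{it:closed}
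\end{enumerate}
\end{lem}
\begin{proof}
Base change gives~\ref{it:pb}, and pulling back to a point then gives~\ref{it:surj}.
For~\ref{it:comp}, the ideal $\J_g$ is all of $\D(Y)$ and $f_*$ carries it into $\J_{fg}$, so $\J_f\subseteq\J_{fg}$.
The reverse inclusion always holds, which gives~\ref{it:cancel}.
If $X=A\cup B$ with $A$ and $B$ closed, the Mayer--Vietoris sequence $k_X\to k_A\oplus k_B\to k_{A\cap B}$ shows that $A\sqcup B\to X$ is descendable.
Now~\ref{it:closed} follows by induction, using~\ref{it:comp} and~\ref{it:cancel}.
\end{proof}

Over a finite-dimensional base there is no difference between descendable maps and surjections.
This fact underlies the construction of Betti stacks by Clausen and Scholze; see \citet[\S6]{aoki} for a version with coefficients in spectra.
We include a proof for fields.

\begin{thm}\label{thm:findim}
Every surjection $f:Y\to X$ onto a closed subset of $[0,1]^d$ is descendable.
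\end{thm}
\begin{proof}
Suppose first that $X$ is zero-dimensional.
Then sheaves on $X$ are the same as modules over the ring $R$ of locally constant functions $X\to k$.
Ideals of $R$ correspond to open subsets of $X$, and each open subset is a disjoint union of clopen ones, so every ideal is projective.
Hence $\mathrm{Ext}^2_R$ vanishes, every complex is the sum of its shifted cohomology modules, and the composite of two maps that are zero on cohomology is zero.
Let $\iota:F\to k_X$ be the fiber of $k_X\to f_*k_Y$.
It is zero on cohomology sheaves because $f$ is surjective, and therefore so is $\iota\otimes F:F\otimes F\to F$.
It follows that $k_X$ is a retract of the cofiber of $F\otimes F\to k_X$.
That cofiber is an extension of $f_*k_Y$ by $f_*f^*F$, so $f$ has length at most $2$.

Next consider the binary expansion map $\beta:2^\N\to[0,1]$.
Its fibers are finite, so it has no higher direct images.
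Recording the jumps of a locally constant function gives an exact sequence
\[ 0\to k_{[0,1]}\to\beta_*k_{2^\N}\to\bigoplus_t k_t\to0, \]
where $k_t$ is the skyscraper sheaf at a dyadic rational $t\in(0,1)$.
The last term is $\beta_*$ of a sum of skyscraper sheaves, so $\beta$ is descendable.

Now $\beta^d$ is a composite of pullbacks of $\beta$.
Pulling it back to a general $X\subseteq[0,1]^d$, we get a descendable map $X_0\to X$ with $X_0$ zero-dimensional.
The map $Y\times_XX_0\to X_0$ is descendable by the first case, and we conclude by Lemma~\ref{lem:formal}\ref{it:comp} and~\ref{it:cancel}.
\end{proof}

To show that a map is \emph{not} descendable we will use cup products, just as \citet{schwarz} did to bound the genus of a fibration.

\begin{lem}\label{lem:cup}
If $f:Y\to X$ has length at most $r$, and $a_1,\dots,a_r\in H^*(X;k)$ are homogeneous classes with $f^*a_i=0$, then $a_1\cdots a_r=0$.
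\end{lem}
\begin{proof}
A class $a$ of degree $m$ acts on every $G\in\D(X)$ by a natural map $G\to G[m]$.
By the projection formula, its action on $f_*F$ is obtained by applying $f_*$ to the action of $f^*a$ on $F$.
Thus each $a_i$ acts as zero on $f_*F$.
Given a sequence $0=G_0\to\dots\to G_r$ as in the definition, the action of $a_i$ on $G_i$ therefore factors through a shift of $G_{i-1}$.
By naturality $a_1\cdots a_r$ acts as zero on $G_r$, and hence on its retract $k_X$.
\end{proof}

\section{The topos and its real numbers}
\label{sec:topos}

\begin{defn}
A finite family $(Y_i\to X)$ of maps of compacta is a \textbf{cover} if $\coprod_iY_i\to X$ is descendable.
We write $\E_k$ for the topos of sheaves on the category of compacta with respect to these covers.
\end{defn}

The category of compacta is essentially small, and by Lemma~\ref{lem:formal} the covers form a pretopology.
Since a surjection of compacta is a quotient map, every topological space $T$ determines a sheaf $\ul T$, whose elements at stage $X$ are the continuous maps $X\to T$.
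This construction preserves limits.
If $M$ is a compactum, then the elements of the exponential $\ul T^{\ul M}$ at stage $X$ are the continuous maps $X\times M\to T$.
A map from a compactum to a discrete space is constant on the members of a finite clopen partition, so $\ul\N$ and $\ul\Q$ are the natural numbers and the rationals of $\E_k$, and $\ul{2^\N}$ is its object of binary sequences.

Every nonempty compactum has maps both to and from the point.
Therefore the terminal object of $\E_k$ has exactly two subobjects, and if a sentence does not hold in $\E_k$ then its negation does.

The next computation is a familiar one for toposes of this kind \citep[compare][]{johnstone,mm}, but we have to check that it survives our choice of covers.

\begin{lem}\label{lem:reals}
The object of Dedekind reals in $\E_k$ is $\ul\R$, with pointwise arithmetic and order.
\end{lem}
\begin{proof}
A Dedekind cut at stage $X$ consists of closed sieves $L_q$ and $U_q$ on $X$, for $q\in\Q$, satisfying the usual axioms.
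Since some member of any cover of the point has a section, restricting to a point $x\in X$ gives an ordinary cut, and hence a real number $\phi(x)$.
If $g:Y\to X$ lies in $L_q$, then $\phi g>q$ everywhere; similarly for $U_q$.

Suppose $\phi(x)<q<r$ with $q,r$ rational.
By locatedness, $X$ has a cover each of whose members lies in $L_q$ or in $U_r$.
The images of those in $L_q$ form a closed set that misses $x$, and on its complement $\phi<r$.
Together with the symmetric argument, this shows that $\phi$ is continuous.

Now suppose that $g:Y\to X$ satisfies $\phi g>q$ everywhere.
By compactness $\phi g>r$ for some rational $r>q$.
Choose a cover of $Y$ whose members, composed with $g$, lie in $L_q$ or $U_r$.
Those of the second kind are empty, so $g\in L_q$.
The same reasoning applies to $U_q$, so the cut is determined by $\phi$.

Conversely, any continuous $\phi$ defines sieves by these conditions, and they are closed because covers are jointly surjective.
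Disjointness is clear, inhabitedness and roundedness follow from compactness, and locatedness for $q<r$ follows from the cover by $\{\phi\ge m\}$ and $\{\phi\le m\}$, where $q<m<r$.

Finally, the arithmetic operations and $\max$ are given by geometric formulas, so they commute with restriction to points.
The relation $x\le y$ is the equation $\max(x,y)=y$, and $x<y$ is described by the sieve $L_0$ of $y-x$.
\end{proof}

It follows that the discs and spheres defined inside $\E_k$ are $\ul{\Disc^n}$ and $\ul{\Sph^n}$.
Moreover, every function from one of these (or from $[0,1]$) to the reals is internally uniformly continuous, since a continuous function on a compactum $X\times M$ is uniformly continuous.
Thus the continuity hypotheses in our statements hold automatically, and we will no longer mention them.

\begin{lem}\label{lem:exists}
Let $B$ be a space, $M$ a compactum, and $P\subseteq B\times M$ a closed set.
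The statement
\[ \forall b\in\ul B.\ \exists y\in\ul M.\ (b,y)\in\ul P \]
holds in $\E_k$ if and only if $X\times_BP\to X$ is descendable for every map $X\to B$ from a compactum.
\end{lem}
\begin{proof}
By Kripke--Joyal semantics \citep[\S VI.7]{mm}, the statement means that each such $X$ has a cover that factors through the compactum $X\times_BP$.
Now apply Lemma~\ref{lem:formal}\ref{it:cancel}.
\end{proof}

\begin{cor}\label{cor:basic}
In $\E_k$, every infinite decidable binary tree has a path, every real in $[0,1]$ has a binary expansion, and every real $x$ satisfies $x\le0$ or $x\ge0$.
In particular, every Dedekind real is a Cauchy real.
\end{cor}
\begin{proof}
The infinite binary trees form a closed subset $B$ of a Cantor space, and $\ul B$ is the internal object of such trees, since it is cut out by countably many decidable conditions.
The pairs consisting of a tree and a path through it form a compactum mapping onto $B$.
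Thus the first claim follows from Theorem~\ref{thm:findim} and Lemmas~\ref{lem:formal}\ref{it:pb} and~\ref{lem:exists}.
The second follows in the same way using $2^\N\to[0,1]$, and the third follows from Lemma~\ref{lem:formal}\ref{it:closed}.
For the last, move the given real into $[0,1]$ by a rational affine map.
\end{proof}

Now let $E\to M$ be a real vector bundle over a finite simplicial complex.
A \textbf{family of sections} of $E$ is a compactum $X$ together with a continuous map $s:X\times M\to E$ over $M$.
Its \textbf{zero set} is $Z(s)=\{(x,y)\mid s(x,y)=0\}$, which we always regard as a space over $X$.
We interpret $\Zero(E)$ in $\E_k$ using the map $\ul E\to\ul M$.
Taking $B$ in Lemma~\ref{lem:exists} to be the space of sections, we obtain:

\begin{cor}\label{cor:zero}
$\Zero(E)$ holds in $\E_k$ if and only if the zero set of every family of sections of $E$ is descendable.\qed
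\end{cor}

\begin{rmk}
By Theorem~\ref{thm:findim}, if $\Zero(E)$ is classically true, then its restriction to any finite-dimensional vector space of sections holds in every $\E_k$.
For instance, the Borsuk--Ulam theorem holds there for polynomial maps.
A counterexample will have to use infinitely many parameters.
\end{rmk}

\section{The obstruction algebra}
\label{sec:obstruction}

From now on $E\to M$ is a real vector bundle of rank $n$ over a finite simplicial complex, and $E^\circ$ is the complement of its zero section.
The cochains on the fibers, $y\mapsto C^*(E^\circ_y)$, form a functor from the fundamental $\infty$-groupoid of $M$ to algebras.
A nowhere-zero section of $E$ gives a natural transformation from this functor to the constant functor at $k$.
We weaken this by allowing other targets.

\begin{defn}
For an algebra $\Lambda$, a \textbf{$\Lambda$-section} of $E^\circ$ is a natural family of algebra maps $C^*(E_y^\circ)\to\Lambda$.
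Equivalently, it is a map to $\Lambda$ from the \textbf{obstruction algebra}
\[ A_k(E)=\colim_{y\in M}C^*(E_y^\circ), \]
where the colimit is taken in algebras.
We say that $E$ is \textbf{$k$-obstructed} if $A_k(E)=0$, that is, if there is no $\Lambda$-section with $\Lambda\neq0$.
\end{defn}

Such colimits are the usual algebraic models for spaces of sections, both rationally \citep{haefliger} and $p$-adically \citep{mandell,lurie}.
Note that since $k$ is a field, the unit $k\to\Lambda$ of a nonzero algebra has a $k$-linear retraction.

We write $w$ for the orientation character of $E$, so that the Euler class of $E$ lies in $H^n(M;\Z^w)$.

\begin{lem}\label{lem:euler}
If the Euler class of $E$ has nonzero image in $H^n(M;k^w)$, then $E$ is $k$-obstructed.
\end{lem}
\begin{proof}
That image is the first map in the fiber sequence of local systems
\[ k^w[-n]\to k\to C^*(E^\circ_y). \]
A $\Lambda$-section with $\Lambda\ne0$, followed by a linear retraction $\Lambda\to k$, would be a retraction of the second map.
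\end{proof}

\begin{eg}\label{eg:cyclic}
Let $E^q_j$ be the bundle $(\Sph^{2j+1}\times\C^j)/\langle\zeta\rangle$ over the lens space $\Sph^{2j+1}/\langle\zeta\rangle$, where $j\ge1$.
Its sections are the maps occurring in $\BU^q_j$.
We claim that it is $k$-obstructed exactly when $\chr k=q$.

Its Euler class is the $j$th power of a generator in degree $2$, which is nonzero modulo $q$.
This proves one direction.
For the other, the map
\[ (z_1,\dots,z_j)\mapsto(z_1^q,\dots,z_j^q) \]
is invariant under $\zeta$, so it defines a map from $(E^q_j)^\circ$ to the trivial bundle with fiber $\C^j\setminus0$.
On each fiber it has degree $q^j$.
If $\chr k\neq q$, it therefore identifies the functor $y\mapsto C^*((E^q_j)^\circ_y)$ with the constant functor at $C^*(\C^j\setminus0)$.
Evaluation at any point of $\C^j\setminus0$ is then a $k$-section.
\end{eg}

\begin{eg}\label{eg:antipodal}
Let $E_n=(\Sph^n\times\R^n)/{\pm1}$ over $\R P^n$, where $n\ge2$.
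Its sections are the odd maps $\Sph^n\to\R^n$, and it is $k$-obstructed exactly when $\chr k=2$.
Indeed, its Euler class modulo $2$ is the nonzero element of $H^n(\R P^n;\F_2)$.
If $\chr k\ne2$, let $E'\subseteq E_n$ be the subbundle given by $\C=\R^2\subseteq\R^n$.
The map $z\mapsto z^2$ gives a $k$-section of $E'^\circ$ as before, and we compose this with the restriction of cochains from $E_n^\circ$ to $E'^\circ$.
\end{eg}

These examples are all that we need for the independence results.
For Theorem~\ref{thm:classification} we also have to say what the obstruction means in positive characteristic.
A space is \emph{$p$-finite} if it has finitely many components and finitely many nontrivial homotopy groups, all of which are finite $p$-groups.
Every space maps universally to a pro-object of $p$-finite spaces, and the limit of this pro-object is its \emph{$p$-completion}.
We use two standard facts.
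Firstly, if $\chr k=p$, then $C^*$ takes finite limits of $p$-finite spaces to finite colimits of algebras; this is the convergence of the Eilenberg--Moore spectral sequence \citep{dwyer,lurie}.
Secondly, a cofiltered limit of nonempty $p$-finite spaces is nonempty \citep{sullivan,lurie}.

\begin{thm}\label{thm:padic}
If $\chr k=p>0$, then $E$ is $k$-obstructed if and only if the fiberwise $p$-completion of $E^\circ$ has no section.
\end{thm}
\begin{proof}
Extend $C^*$ to pro-objects by taking filtered colimits; it still takes finite limits to finite colimits.
Let $P_y$ be the pro-object associated to $E_y^\circ$, which has the same cochains as $E_y^\circ$.
Since $M$ is a finite complex, $P=\lim_{y\in M}P_y$ is a finite limit, and so $A_k(E)\simeq C^*(P)$.
A filtered colimit of algebras is zero just when one of its terms is.
Thus $E$ is obstructed just when some term of $P$ is empty, which happens just when the limit of $P$ is empty.
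Since limits commute with limits, that limit is the space of sections of the fiberwise $p$-completion.
\end{proof}

\begin{cor}\label{cor:nontorsion}
If the Euler class of $E$ has infinite order, then $E$ is $k$-obstructed for every $k$.
\end{cor}
\begin{proof}
In characteristic zero this is Lemma~\ref{lem:euler}.
In characteristic $p$, a section of the fiberwise $p$-completion gives a retraction of $\Z/p^i\to C^*(E^\circ_y;\Z/p^i)$ for every $i$.
As in Lemma~\ref{lem:euler}, the Euler class then vanishes with coefficients in $\Z^w/p^i$.
So it is divisible by every power of $p$ in the finitely generated group $H^n(M;\Z^w)$, and hence has finite order.
\end{proof}

\section{Descendable zero sets}
\label{sec:positive}

We begin with Brouwer's theorem, where no hypothesis on $k$ is needed.
The argument is the fixed-point transfer of \citet{dold76}.

\begin{thm}\label{thm:brouwer}
Let $X$ be a compactum, let $g:X\times\Disc^n\to\Disc^n$ be continuous, and let $Z=\{(x,y)\mid g(x,y)=y\}$.
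Then $f:Z\to X$ has length at most $1$.
\end{thm}
\begin{proof}
Let $D$ be the disc of radius $2$, and extend $g$ to $X\times D$ using the radial retraction $D\to\Disc^n$.
This creates no new fixed points.
Write $i:Z\to X\times D$ and $j:X\times\mathrm{int}\,D\to X\times D$ for the inclusions.
Since $Z$ misses the boundary, the map $i_*i^!k\to k$ lifts to $j_!k$.
Pushing forward to $X$, we get a map
\[ f_*i^!k\to\pr_*j_!k\simeq k_X[-n]. \]
On the other hand, pulling back the generator of $H^n(\R^n,\R^n\setminus0)$ along $y-g(x,y)$ gives a class supported on $Z$, that is, a map $k_X[-n]\to f_*i^!k$.
The composite of the two is the image of this class in $H^n(X\times D,X\times\partial D)\cong H^0(X)$.
It equals $1$, because the homotopy $y-tg(x,y)$ has no zeros on $X\times\partial D$.
So $k_X$ is a retract of $f_*i^!k[n]$.
\end{proof}

In general an obstructed bundle need not have a nonzero Euler class with coefficients in $k$; the tangent bundle of $\Sph^2$ in characteristic $2$ is an example.
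So instead of writing down a retraction, we pass to a quotient category in which the zeros are invisible.

\begin{thm}\label{thm:positive}
If $E$ is $k$-obstructed, then the zero set of every family of sections of $E$ is descendable.
\end{thm}
\begin{proof}
Let $s:X\times M\to E$ be a family, with zero set $f:Z\to X$.
For each closed simplex $\sigma$ of $M$, put $W_\sigma=(X\times\sigma)\setminus Z$, and let $B_\sigma\in\D(X)$ be the pushforward of the constant sheaf on $W_\sigma$.
These are commutative algebra objects, depending contravariantly on $\sigma$.

We first observe that the fiber of the unit $k_X\to B_\sigma$ lies in $\J_f$.
If $i$ and $j$ denote the inclusions of $Z\cap(X\times\sigma)$ and $W_\sigma$ in $X\times\sigma$, we have a fiber sequence $i_*i^!k\to k\to j_*k$.
Push it forward to $X$.
The middle term becomes $k_X$ because $\sigma$ is contractible, the last becomes $B_\sigma$, and the first is pushed forward from $Z$.

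Choose an essentially small stable subcategory $\D_0\subseteq\D(X)$ that is closed under tensor products and contains $k_X$ and all the $B_\sigma$.
Let $\mathcal{Q}$ be its Verdier quotient by $\J_f\cap\D_0$.
The quotient of a small stable symmetric monoidal $\infty$-category by a tensor ideal is symmetric monoidal, and so is the quotient functor \citep[Theorem I.3.6]{ns}.
Therefore the mapping spectrum
\[ \Phi(G)=\mathrm{map}_{\mathcal{Q}}(k_X,G) \]
is an exact lax symmetric monoidal functor of $G\in\D_0$, and it receives a lax symmetric monoidal transformation from the global sections functor $\Gamma(X,-)$.
In particular, $\Lambda=\Phi(k_X)$ and the $\Phi(B_\sigma)$ are algebras over $\Gamma(X,k_X)$, hence over $k$.
By the previous paragraph, each map $\Lambda\to\Phi(B_\sigma)$ is an equivalence.

Now $s$ restricts to maps $W_\sigma\to E^\circ|_\sigma$.
Thus we have algebra maps
\[ C^*(E^\circ|_\sigma)\xrightarrow{\ s^*\ }C^*(W_\sigma)=\Gamma(X,B_\sigma)\longrightarrow\Phi(B_\sigma)\xleftarrow{\ \simeq\ }\Lambda, \]
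all natural in $\sigma$.
The nerve of the poset of simplices is $M$, and the functor on the left sends every inclusion to an equivalence.
The functor it induces on the fundamental $\infty$-groupoid of $M$ is $y\mapsto C^*(E_y^\circ)$, so its colimit is $A_k(E)$.
We obtain an algebra map $A_k(E)\to\Lambda$, and hence $\Lambda=0$.
This says that $k_X$ is zero in $\mathcal{Q}$.
Since $\J_f$ is closed under retracts, it follows that $k_X\in\J_f$.
\end{proof}

\section{Zero sets of unbounded length}
\label{sec:negative}

Throughout this section we assume that $E$ is \emph{not} $k$-obstructed, and we fix a $\Lambda$-section with $\Lambda\ne0$.
Embed $M$ as a polyhedron in some $\R^d$, with $d\ge1$, and choose an open neighborhood $N$ of $M$ that retracts onto it.
Pulling back along the retraction, we extend both $E$ and its $\Lambda$-section to $N$.
Give $E$ a metric, and choose $\delta>0$ such that every closed cube of side $\delta$ that meets $M$ is contained in $N$.

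Fix $r\ge1$.
Our goal is a family whose zero set has length greater than $r$.
We will first decide where its zeros are allowed to be, and only afterwards find the sections.

\subsection{Grids}

Let $m=r(d+1)$, let $T=(\R/\Z)^m$, and let $u_1,\dots,u_m\in H^1(T;k)$ be the coordinate classes.
Triangulate $T$ so finely that the closed star $T_v$ of each vertex $v$ projects, in every coordinate, into an arc of length less than $1/d$.
Choose distinct numbers $t_v\in[0,\delta)$, one for each vertex, and define
\[ K_v=\{y\in\R^d\mid y_i\in t_v+\delta\Z\text{ for some }i\}. \]
Thus $K_v$ consists of the walls of a cubical grid.
Shifted grids of this sort are a standard tool in dimension theory \citep[see e.g.][]{ostrand}.
Their virtue is that any $y\in\R^d$ lies in at most $d$ of them, however many there are, since each coordinate of $y$ accounts for at most one $v$.
The permitted zeros are the points of the compactum
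\[ Z_0=\bigcup_v T_v\times(K_v\cap M)\ \subseteq\ T\times M. \]

\begin{lem}\label{lem:vanish}
Any product of $d+1$ of the classes $u_i$ pulls back to zero on $Z_0$.
\end{lem}
\begin{proof}
Each $y\in M$ has a neighborhood $U$ that meets at most $d$ of the $K_v$.
The part of $Z_0$ over $U$ projects into a union of at most $d$ stars, and hence does not surject onto any coordinate circle.
So all the $u_i$ vanish on it.
Since $\dim M\le d$, the cover of $M$ by such neighborhoods has an open refinement consisting of $d+1$ families of pairwise disjoint sets.
Thus $Z_0$ is the union of $d+1$ open sets, on each of which all the $u_i$ vanish.
Given $d+1$ of the classes, we may lift each to the cohomology relative to one of these open sets.
Their product then comes from $H^*(Z_0,Z_0)=0$.
\end{proof}

\subsection{Sections that vanish only on grids}

For a simplex $\sigma$ of $T$, the components of $\R^d\setminus\bigcup_{v\in\sigma}K_v$ are open boxes with sides at most $\delta$; here $v$ ranges over the vertices of $\sigma$.
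Let $V_\sigma$ be the union of the finitely many boxes that meet $M$.
Their closures lie in $N$.
Let $S$ be the Banach space of bounded continuous sections of $E$ over $N$, and put
\[ S_\sigma=\{s\in S\mid s\text{ has no zero in }V_\sigma\}. \]
If $\sigma\subseteq\tau$, then $V_\tau\subseteq V_\sigma$, and so $S_\sigma\subseteq S_\tau$.

We cannot hope to choose points of the spaces $S_\sigma$ compatibly.
The next lemma says that on the level of cochains we can.

\begin{lem}\label{lem:augment}
There are algebra maps $C^*(S_\sigma)\to\Lambda$, natural in $\sigma$.
\end{lem}
\begin{proof}
We first show that evaluation at the centers $c$ of the boxes is a homotopy equivalence $S_\sigma\to\prod_cE^\circ_c$.
Choose a continuous $\phi:N\to[0,1]$ that is positive exactly on $V_\sigma$, and trivialize $E$ isometrically over the closure of each box separately.
A linear homotopy deforms $s$ to $\phi s$ within $S_\sigma$.
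We continue with the homotopy that is zero outside $V_\sigma$, and on the box with center $c$ is given by
\[ s_t(y)=\phi(y)\,s\bigl((1-t)y+tc\bigr). \]
This is continuous in $(s,t)$, since $s$ is uniformly continuous on each closed box.
It stays in $S_\sigma$, and it ends at the section $\phi(y)s(c)$, which depends only on the values of $s$ at the centers.
As each $\phi(c)$ is positive, the same formula defines a homotopy inverse of evaluation.

Now restriction maps $S_\sigma$ to the space of sections of $E^\circ$ over $V_\sigma$, which is the limit of the spaces $E_y^\circ$ over the fundamental $\infty$-groupoid of $V_\sigma$.
This is natural in $\sigma$, so it induces natural algebra maps
\[ C^*(S_\sigma)\longleftarrow\colim_{y\in V_\sigma}C^*(E_y^\circ)\longrightarrow\colim_{y\in N}C^*(E_y^\circ)\longrightarrow\Lambda. \]
Since $V_\sigma$ is homotopy equivalent to its finite set of centers, the colimit over it is $\bigotimes_cC^*(E_c^\circ)$.
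Thus the leftward map is an equivalence, by the first paragraph and the K\"unneth theorem.
\end{proof}

\begin{lem}\label{lem:family}
There are a finite complex $X$, a map $h:X\to T$ with $h^*(u_1\cdots u_m)\ne0$, and a family of sections $s:X\times M\to E$ such that $h\times\mathrm{id}$ maps $Z(s)$ into $Z_0$.
\end{lem}
\begin{proof}
Let $H$ be the homotopy colimit of the spaces $S_\sigma$ over the poset of simplices of $T$.
Explicitly, $H$ is glued together from the spaces $\Delta^l\times S_{\sigma_0}$, one for each chain $\sigma_0\subset\dots\subset\sigma_l$.
It has a projection $h:H\to T$, which sends $\Delta^l$ to the corresponding simplex of the barycentric subdivision.
It also has a map $H\to S$, induced by the inclusions $S_{\sigma_0}\subseteq S$.

By Lemma~\ref{lem:augment} we have maps
\[ C^*(T)=\lim_\sigma k\xrightarrow{\ h^*\ }C^*(H)=\lim_\sigma C^*(S_\sigma)\longrightarrow\lim_\sigma\Lambda, \]
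whose composite is induced by the unit $k\to\Lambda$.
That unit has a linear retraction, so $h^*$ is injective on cohomology.
In particular $h^*(u_1\cdots u_m)$ is nonzero.
Since $k$ is a field, it pairs nontrivially with some homology class of $H$, and this class comes from a map $X\to H$ with $X$ a finite complex.
The composites $X\to T$ and $X\to S$ give the required map and family, after restricting sections to $M$.

It remains to locate the zeros.
Suppose $x\in X$ maps to a point of $\Delta^l\times S_{\sigma_0}$, and that $s(x,y)=0$ for some $y\in M$.
Then $y\notin V_{\sigma_0}$, so $y\in K_v$ for some vertex $v$ of $\sigma_0$.
But $h(x)\in\sigma_l$ and $v$ is a vertex of $\sigma_l$, so $h(x)\in T_v$.
Thus $(h(x),y)\in Z_0$.
\end{proof}

\begin{thm}\label{thm:negative}
If $E$ is not $k$-obstructed, then some family of sections of $E$ has a zero set that is not descendable.
\end{thm}
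\begin{proof}
For each $r$, let $s_r:X_r\times M\to E$ be the family of Lemma~\ref{lem:family}.
Divide the $r(d+1)$ classes $h^*u_i$ into $r$ groups of $d+1$, and let $a_1,\dots,a_r$ be the products of these groups.
Each $a_i$ vanishes on $Z(s_r)$ by Lemma~\ref{lem:vanish}, while $a_1\cdots a_r\neq0$.
By Lemma~\ref{lem:cup}, the map $Z(s_r)\to X_r$ has length greater than $r$.

Multiplying $s_r$ by a positive constant does not change its zero set, so we may assume that $|s_r|\le1/r$.
Let $X$ be the one-point compactification of $\coprod_rX_r$, which is a compactum.
The $s_r$, together with the zero section at the point at infinity, form a continuous family $s:X\times M\to E$.
Each $Z(s_r)\to X_r$ is a pullback of $Z(s)\to X$, so by Lemma~\ref{lem:formal}\ref{it:pb} the latter has infinite length.
\end{proof}

\section{The Borsuk--Ulam theorem}
\label{sec:bu}

Combining Corollary~\ref{cor:zero} with Theorems~\ref{thm:positive} and~\ref{thm:negative}, we have the following.

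\begin{thm}\label{thm:zero}
For any field $k$ and any real vector bundle $E$ over a finite simplicial complex, $\Zero(E)$ holds in $\E_k$ if and only if $E$ is $k$-obstructed.\qed
\end{thm}

Together with Theorem~\ref{thm:padic}, this proves Theorem~\ref{thm:classification}.
By Corollary~\ref{cor:nontorsion}, it also shows that in every $\E_k$, each vector field on a closed manifold of nonzero Euler characteristic has a zero.
In particular, the hairy ball theorem holds in all of our models.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~\ref{it:basic} is Corollary~\ref{cor:basic}, and part~\ref{it:bft} follows from Lemma~\ref{lem:exists} and Theorem~\ref{thm:brouwer}.
(In a Grothendieck topos, a statement holds for all natural numbers as soon as it holds for each numeral.)

For~\ref{it:bu}, a family of odd maps $X\times\Sph^n\to\R^n$ is the same as a family of sections of the bundle $E_n$ of Example~\ref{eg:antipodal}.
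Its zero set in $X\times\Sph^n$ is a double covering of its zero set in $X\times\R P^n$.
That covering is descendable by Lemma~\ref{lem:formal}\ref{it:closed}, so by parts~\ref{it:comp} and~\ref{it:cancel} of the same lemma, one zero set is descendable over $X$ just when the other is.
Thus $\BU_n$ holds in $\E_k$ just when $\Zero(E_n)$ does, and we apply Theorem~\ref{thm:zero} and Example~\ref{eg:antipodal}.
The argument for $\BU^q_j$ is the same, using Example~\ref{eg:cyclic}.

For~\ref{it:min}, suppose that minima are attained in $\E_k$.
Given a nonempty compactum $X$, choose a surjection $C\to X$ from the Cantor set $C\subseteq[0,1]$, and let $\phi:X\times[0,1]\to\R$ be the distance to its graph.
The set of pairs $(x,t)$ such that $t$ minimizes $\phi(x,-)$ is exactly this graph, so $C\to X$ is descendable by Lemma~\ref{lem:exists}.
For any surjection of compacta $Y\to X$, the pullback $Y\times_XC\to C$ is descendable by Theorem~\ref{thm:findim}, and hence so is $Y\to X$.
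But if $q\ne\chr k$, then Theorem~\ref{thm:negative} gives a family of sections of $E^q_1$ whose zero set is not descendable.
This zero set surjects onto its base, since $\BU^q_1$ is classically true, so we have a contradiction.
\end{proof}

Every Grothendieck topos gives a model of IZF with the same real numbers and the same functions between subsets of Euclidean spaces \citep{fourman}.
Moreover, $\E_k$ is the category of $0$-truncated objects in the $(\infty,1)$-topos of sheaves on the same site.
Granting inaccessible cardinals for the universes, the latter models homotopy type theory \citep{shulman-univ}, and our statements keep their meaning there when ``there exists'' and ``or'' are propositionally truncated.
Thus we can conclude:

\begin{cor}\label{cor:independence}
Let $\mathsf T$ be intuitionistic higher-order arithmetic, IZF, or homotopy type theory, extended by weak K\"onig's lemma and the statement that every Dedekind real is a Cauchy real.
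\begin{enumerate}
\item $\mathsf T+\BFT$ is consistent with the negation of $\BU_2$, and simultaneously with the negations of all the $\BU^q_1$.
\item For each prime $p$, the theory $\mathsf T+\BFT+\forall j.\,\BU^p_j$ is consistent with the negations of $\BU^q_1$ for all primes $q\neq p$.
\item $\mathsf T+\forall n.\,\BU_n$ is consistent with the negations of $\BU^q_1$ for all odd primes $q$, together with the negation of the extreme value theorem on $[0,1]$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} with $k=\Q$, $k=\F_p$, and $k=\F_2$ respectively, recalling that a sentence that does not hold in $\E_k$ is false there.
\end{proof}

In view of Theorem~\ref{thm:easy}, the Borsuk--Ulam theorem is therefore strictly stronger than Brouwer's over each of these theories.
The dimension in the first statement is the least possible, since $\BU_1$ follows from the intermediate value theorem, and hence from $\BFT$.

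\end{document}
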